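\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\word}{\operatorname{wd}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\coan}{\mathbf{\Pi}^1_1}

\title{Unions of positional objectives:\\ a counterexample and an independence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An objective for two-player games on graphs is {\em positional} if the protagonist, whenever she can win, can win without remembering the past. Kopczy\'nski conjectured in 2006 that prefix-independent positional objectives are closed under union. For infinite graphs the conjecture has two forms: the original one, in which determinacy is part of the definition of positionality, and the current one, in which it is not. We settle both for arbitrary objectives over countable alphabets.

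The current form is false. There are two prefix-independent objectives over three letters, positional on arenas of every cardinality, whose union requires infinite memory on a finitely branching arena. The original form is equivalent to a statement about determinacy alone and, granted the consistency of large cardinals, is independent of ZFC. The main tool is a construction of positional strategies out of retractable choices, reminiscent of Japaridze's treatment of the {\em toggling} operators of computability logic.
\end{abstract}

\noindent{\em MSC}: primary: 91A43; secondary: 03E60; 03E35; 03E15; 68Q45

\medskip
\noindent{\em Keywords}: Games on graphs; Positional strategies; Kopczy\'nski's conjecture; Determinacy; Trial and error

\section{Introduction}

{\em Games on graphs} are a standard model of ongoing interaction. Two players, Eve and Adam, move a token along the edges of a labelled graph, and Eve wins if the labels spell a word in a given set, the {\em objective}. Her simplest strategies are the {\em positional} ones, which look only at the current vertex. That they suffice for parity objectives \cite{EJ} is a basic fact of automata theory, and much work has gone into finding out for which other objectives they suffice.

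A central question of this work was raised by Kopczy\'nski \cite{Kop06}, \cite[Conjecture 7.1]{Kop08}: is a finite, or countable, union of prefix-independent positional objectives positional? He showed that uncountable unions need not be. Kozachinskiy \cite{Koz} refuted the analogue in which only finite graphs are considered. The question for arbitrary graphs is listed in \cite{COSW} as one of two major open problems of the area. The literature has positive results for several classes of objectives:
\begin{itemize}
\item {\em Finite unions}:
\begin{itemize}
\item $\omega$-regular objectives (Casares and Ohlmann \cite{COreg});
\item Boolean combinations of $\mathbf{\Sigma}^0_2$ sets (Casares and Ohlmann \cite{COmem}).
\end{itemize}
\item {\em Countable unions}:
\begin{itemize}
\item objectives that ``exclude healing'' (Ohlmann \cite{Ohl});
\item $\mathbf{\Sigma}^0_2$ objectives (Ohlmann and Skrzypczak \cite{OS}).
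\end{itemize}
\end{itemize}
Countable unions of $\mathbf{\Pi}^0_3$ objectives are the subject of a very recent paper by Sun \cite{Sun}.

Here we take the conjecture with no restriction on the complexity of the objectives. One point of definition then matters. Kopczy\'nski asks that in every game either Eve win positionally or Adam win. Recent papers such as \cite{COSW,COV} ask only that Eve win positionally whenever she wins at all. We prove the following.
\begin{itemize}
\item With the recent definition, the conjecture is refutable in ZFC.
\item With the original definition, it is equivalent to the closure under union of the {\em universally determined} sets. It holds if there is a proper class of Woodin cardinals, and it fails in a model obtained from one measurable cardinal.
\end{itemize}
The two objectives of our counterexample are not Borel, and they are obtained with the axiom of choice. The second result shows that, if the large cardinals are consistent, ZFC cannot provide a counterexample whose two objectives are determined on all arenas.

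Our method resembles Japaridze's soundness proof for the toggling operators \cite[Section 5]{Jap}. In a toggling game a player may retract a choice, but loses by retracting infinitely often. Japaridze's strategy jumps among the nodes of a finite tree, and is analysed through the chain of nodes that become {\em established}. We borrow this term for infinite trees, where the established nodes form an infinite branch. We work with the Kleene--Brouwer ordering and with the lexicographic arguments familiar from the theory of scales \cite{Kec}. From Ohlmann \cite{Ohl} we take monotone graphs and the sorting of graphs by choice functions, and from \cite{COV} one particular monotone graph.

\section{An informal tour of the proofs}

Nothing later depends on this section, which only explains the plan.

\subsection{A union that needs memory}
Let the letters be binary strings. For a set $Z$ of infinite binary sequences, let Eve win when almost all letters are prefixes of one member of $Z$. Suppose that Adam repeatedly names an extension of the current string, after which Eve names one of the same length and it becomes current. If $Z$ contains all sequences, Eve wins by copying Adam, and for this she has to remember what he said.

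This game involves a perfect set of sequences. If $Z$ has no perfect subset, a winning strategy turns out to involve only countably many members of $Z$ at each of its positions. A Bernstein set and its complement are two such sets $Z$, and together they contain all sequences. Section \ref{sex} implements this with three letters, by coding strings as values of a counter.

\subsection{Toggling}
To imitate a winning strategy without memory, Eve {\em conjectures} a history that ends at the current vertex, and moves as the strategy would after that history. At the next vertex she may have to retract the conjecture. We measure conjectures by a list of {\em gauges}, designed so that infinitely many retractions at one gauge are already a win for Eve. In the remaining case the gauges become established one after another, and the conjectures converge to a real play of the winning strategy. Eve then inherits the win from that play.

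\subsection{Where determinacy comes in}
The argument can accommodate countably many gauges, while a positional objective may need uncountably many. We let one player offer gauges while the other tries to show that they do not suffice. The second player never has a winning strategy. So if this game is determined, the first player has one, and it mentions only countably many gauges.

\section{Games, forests and determinacy defined formally}

We work in ZFC. An {\bf alphabet} $C$ is a nonempty countable set, and $\eps$ is the empty word. For a word $u$, we write $u|m$ for its prefix of length $m$, and $u^{[m]}$ for what remains after deleting its first $m$ letters ($\eps$ if $u$ is shorter). ``Almost all'' means all but finitely many. Spaces $X^\omega$ carry the product of discrete topologies.

An {\bf objective} is a set $W\subseteq C^\omega$. It is {\bf prefix-independent} iff $cw\in W\Leftrightarrow w\in W$ for all $c\in C$ and $w\in C^\omega$. An {\bf arena} is a directed graph of any cardinality, without dead ends, whose edges are labelled in $C\cup\{\eps\}$ and whose vertices are divided between Eve and Adam. The owner of the current vertex chooses the next edge. Eve wins a play iff the word it spells is finite or belongs to $W$. These are the conventions of \cite{COSW}.

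A strategy of Eve has {\bf finite memory} iff her move depends only on the current vertex and on a state, taken from a finite set and updated after each edge. It is {\bf positional} iff her move depends only on the current vertex.

\begin{definition}
$W$ is {\bf positional} iff in every arena some positional strategy of Eve wins from all vertices from which she has a winning strategy. $W$ is {\bf positionally determined} iff it is positional and, from every vertex of every arena, one of the players has a winning strategy. No restriction is put on Adam's strategies.
\end{definition}

For $B\subseteq X^\omega$, in the {\bf game $B$} two players alternately choose elements of $X$, and the first player wins iff the resulting sequence is in $B$.

\begin{definition}
A set $A\subseteq C^\omega$ is {\bf universally determined} iff the game $\varphi^{-1}(A)$ is determined for every nonempty set $X$ and every continuous $\varphi:X^\omega\to C^\omega$.
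\end{definition}

A {\bf forest} is a disjoint union of rooted trees with edges labelled in $C$. Leaves and arbitrary branching are allowed. A node $h$ has a finite depth $|h|$, an ancestor $h|k$ at each depth $k\le|h|$, and a word $\word(h)$ read from its root. A {\bf branch} is an infinite path from a root, and we use the same notation for branches. A forest {\bf satisfies} $W$ iff the words of all its branches are in $W$.

Given a linear order $\prec$ on a forest, a {\bf walk} is a sequence of nodes $h_0,h_0^+,h_1,h_1^+,\ldots$ in which $h_n^+$ is a child of $h_n$ and $h_{n+1}\preceq h_n^+$. It spells $c_0c_1\ldots$, where $c_n$ labels the edge from $h_n$ to $h_n^+$. The forest is {\bf $W$-sortable} iff it has a well-order all of whose walks spell words in $W$.

The next lemma is a reformulation of Ohlmann's characterization of positionality \cite{Ohl}. Appendix \ref{app} contains a proof.

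\begin{lemma}\label{sort}
A prefix-independent objective $W$ is positional iff every forest that satisfies $W$ is $W$-sortable.
\end{lemma}

\section{The two forms of the conjecture}

The statements under study are these.
\begin{description}
\item[(K)] The union of two prefix-independent positional objectives is positional.
\item[(KD)] The union of two prefix-independent positionally determined objectives is positionally determined.
\end{description}
Clause (a) of the following theorem is proven in Section \ref{sex}, and clauses (b) and (c) in Section \ref{sind}.

\begin{theorem}\label{main}\
\begin{enumerate}
\item[(a)] {\rm (K)} is false. There are prefix-independent positional objectives $W_0,W_1$ over three letters, and a countable, acyclic, finitely branching arena without $\eps$-edges, from one vertex of which Eve can win $W_0\cup W_1$ but cannot do so with finite memory.
\item[(b)] {\rm (KD)} holds iff the union of any two universally determined sets is universally determined. The same equivalence holds with countable unions on both sides.
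\item[(c)] If there is a proper class of Woodin cardinals, then {\rm (KD)} holds, even for countable unions. If ZFC is consistent with a measurable cardinal, then it is consistent with the failure of {\rm (KD)}.
\end{enumerate}
\end{theorem}

The negative assertions in (a) and (c) remain true if $\eps$-edges are forbidden throughout. The other assertions are made for arenas as defined above.

Casares and Ohlmann \cite[Conjecture 7.1]{COchar} conjectured that the memory needed for a union of two prefix-independent objectives is at most the product of the memories needed for each. Clause (a) gives at once:

\begin{fact}
For unrestricted objectives, the memory needed for a union is not bounded by any finite-valued function of the memories needed for its two parts.
\end{fact}

The proofs also yield the following, which we verify at the end of Section \ref{sind}.

\begin{fact}\label{proj}
The restriction of {\rm (K)} to projective objectives is false if $V=L$, and true if there is a proper class of Woodin cardinals.
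\end{fact}

\section{The toggling construction}

\subsection{Gauges}

\begin{definition}
A {\bf gauge} is a pair $(\rho,\gamma)$ of functions $\rho:C^*\to\omega_1$ and $\gamma:C^*\to\N$. It is {\bf sound for $W$} iff the following holds for all sequences of words $v_n\in C^*$ and letters $c_n\in C$. If $c_0c_1\ldots\notin W$ and $\rho(v_{n+1})\le\rho(v_nc_n)$ for almost all $n$, then
\begin{equation}\label{calm}
\rho(v_{n+1})=\rho(v_nc_n)\quad\mbox{and}\quad\gamma(v_nc_n)=\gamma(v_n)\quad\mbox{for almost all $n$.}
\end{equation}
\end{definition}

Soundness is our version of the toggling rule: infinitely many violations of the equalities in (\ref{calm}) hand the play to Eve.

\begin{definition}
A {\bf trial} is a sequence of pairs $(u_n,c_n)$ with $u_n\in C^*$ and $c_n\in C\cup\{\eps\}$. Its {\bf outcome} is the finite or infinite word $c_0c_1\ldots$.
\begin{itemize}
\item The trial {\bf converges} to $b\in C^\omega$ iff each finite prefix of $b$ is a prefix of almost all $u_n$.
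\item It is {\bf steady} for $(\rho,\gamma)$ iff, for every $m$, the numbers $\gamma(u_n^{[m]})$ are bounded, and $\rho(u_{n+1}^{[m]})=\rho(u_n^{[m]}c_n)$ for almost all $n$.
\end{itemize}
A set $\Theta$ of gauges {\bf secures $b$ in $W$} iff every trial that converges to $b$ and is steady for all members of $\Theta$ has an infinite outcome belonging to $W$.
\end{definition}

Soundness and securing are preserved when $W$ is enlarged. Securing is also preserved when $\Theta$ is enlarged.

\subsection{Sorting a forest}

\begin{lemma}\label{toggle}
Suppose that each node $h$ of a forest $T$ carries a countable set $\Theta_h$ of gauges sound for $W$. Suppose that, for every branch $\beta$, the set $\bigcup_r\Theta_{\beta|r}$ secures $\word(\beta)$ in $W$. Then $T$ is $W$-sortable.
\end{lemma}

\noindent{\bf Idea.} We list the ancestors of a node, interleave them with readings of the gauges, and compare these lists lexicographically. Once the earlier entries are established, a jump can only lower the next one. On a losing walk this happens finitely often, so that entry becomes established too.

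\begin{proof}
A constant gauge is sound, so we may assume that $\Theta_h=\{\theta(h,j):j\in\N\}$. Enumerate $\N^3$ as $(r_k,j_k,m_k)$, $k\in\N$, with $r_k,m_k\le k$. Fix an injection $\iota$ of $T$ into the ordinals. For $k\le|h|$ put
\[
B_k(h)=\bigl(\iota(h|k),\ \rho(v),\ \gamma(v)\bigr),\qquad\mbox{where }(\rho,\gamma)=\theta(h|r_k,j_k)\mbox{ and }v=\word(h)^{[m_k]}.
\]
Note that $h|k$ determines the gauge used here. For $k>|h|$ put $B_k(h)=(\infty,\infty,\infty)$, where $\infty$ exceeds all ordinals. Let $h\prec h'$ iff the concatenation $B_0(h)B_1(h)\ldots$ lexicographically precedes $B_0(h')B_1(h')\ldots$. Different nodes give different sequences, so $\prec$ is a linear order.

Consider any nodes $h_n$ and any $c_n\in C\cup\{\eps\}$, $n\in\N$. Say that $k$ is {\bf established} iff:
\begin{itemize}
\item $h_n|k$ is defined and is the same node for almost all $n$;
\item for the gauge $(\rho,\gamma)$ that this node determines, and $v_n=\word(h_n)^{[m_k]}$, we have $\rho(v_{n+1})=\rho(v_nc_n)$ and $\gamma(v_{n+1})=\gamma(v_n)$ for almost all $n$.
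\end{itemize}
If every $k$ is established, the eventual values of $h_n|k$ form a branch $\beta$. The trial $(\word(h_n),c_n)$ converges to $\word(\beta)$. It is steady for every gauge in $\bigcup_r\Theta_{\beta|r}$, because every triple $(r,j,m)$ is enumerated. Hence:
\begin{equation}\label{est}
\mbox{\em If every $k$ is established, then $c_0c_1\ldots$ is an infinite word in $W$.}
\end{equation}

{\em The order is a well-order.} Suppose $h_0\succ h_1\succ\ldots$. By induction on the position, every entry of $B_0(h_n)B_1(h_n)\ldots$ is eventually constant. Suppose some $B_k(h_n)$ is eventually $(\infty,\infty,\infty)$, and take the least such $k$. Then $k\ge1$, and $h_n=h_n|(k-1)$ is eventually constant, which is impossible. So every $k$ is established when all $c_n$ are taken to be $\eps$. This contradicts (\ref{est}).

{\em Every walk spells a word in $W$.} Suppose a walk $h_0,h_0^+,h_1,\ldots$ spells $c_0c_1\ldots\notin W$. We show by induction that every $k$ is established and satisfies $B_k(h_{n+1})=B_k(h_n^+)$ for almost all $n$. This will contradict (\ref{est}).

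Assume the claim below $k$. Since $h_{n+1}\preceq h_n^+$, we have $B_k(h_{n+1})\le B_k(h_n^+)$ lexicographically for almost all $n$. Also $|h_n^+|\ge k$ for almost all $n$: this is trivial if $k=0$, and otherwise holds because $k-1$ is established. It follows that $|h_{n+1}|\ge k$ for almost all $n$.

From some point on, then, $h_n^+|k=h_n|k$. So the ordinals $\iota(h_n|k)$ eventually do not increase, and they become constant. This fixes a gauge $(\rho,\gamma)$. With $v_n=\word(h_n)^{[m_k]}$, the second entries now give $\rho(v_{n+1})\le\rho(v_nc_n)$ for almost all $n$. By soundness, (\ref{calm}) holds. The third entries then give $\gamma(v_{n+1})\le\gamma(v_nc_n)=\gamma(v_n)$ for almost all $n$, so $\gamma(v_n)$ becomes constant. This proves the claim for $k$.
\end{proof}

\subsection{Gauges from ordered graphs}

An {\bf ordered graph} $U$ is a graph with edges labelled in $C$ and with well-ordered vertices, which is {\bf monotone}: if $p'\ge p\stackrel{c}{\to}q\ge q'$ then $p'\stackrel{c}{\to}q'$. Let $L(U)$ be the set of infinite words some suffix of which is spelled by a path of $U$.

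Write $\dn q$ for the set of vertices $\le q$. For an initial segment $I$ and $v\in C^*$, let $I\cdot v$ be the set of endpoints of the paths that start in $I$ and spell $v$. This is again an initial segment, it is monotone in $I$, and $I\cdot(vv')=(I\cdot v)\cdot v'$. If $v\ne\eps$, each element of $\dn q\cdot v$ is reached by such a path from $q$ itself. Initial segments are well-ordered by inclusion.

For $c\in C$, call $(I,c)$ {\bf tight} iff $I\cdot c=\dn x\cdot c$ for some $x\in I$. The {\bf gauge of the vertex $q$} is $\theta_q=(\rho_q,\gamma_q)$, where:
\begin{itemize}
\item $\rho_q(v)$ is the position of $\dn q\cdot v$ in the countable well-ordered family $\{\dn q\cdot v':v'\in C^*\}$;
\item $\gamma_q(v)$ is the greatest length of a prefix $v'c$ of $v$ such that $(\dn q\cdot v',c)$ is tight, or $0$ if there is none.
\end{itemize}

\begin{lemma}\label{drop}
Let $J_n$ be initial segments of $U$ and $c_n\in C\cup\{\eps\}$, with $J_{n+1}\subseteq J_n\cdot c_n$ for almost all $n$. Suppose that, for infinitely many $n$, the inclusion is strict or $(J_n,c_n)$ is tight. Then $c_0c_1\ldots$ is an infinite word in $L(U)$.
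\end{lemma}

\begin{proof}
If the word were finite, the $J_n$ would contain an infinite descending chain. So it is infinite.

For each sufficiently large $n$ as in the hypothesis, there is an $x_n\in J_n$ with $J_{n+1}\subseteq\dn x_n\cdot c_n$. In the tight case this is immediate. In the strict case, take $y\in(J_n\cdot c_n)\setminus J_{n+1}$ and an $x_n\in J_n$ with $y\in\dn x_n\cdot c_n$, and note that $J_{n+1}\subseteq\dn y$.

Choose such indices $n_0<n_1<\ldots$ so that every word $w_i=c_{n_i}\ldots c_{n_{i+1}-1}$ is nonempty. Then $x_{n_{i+1}}\in J_{n_{i+1}}\subseteq\dn x_{n_i}\cdot w_i$. So a path from $x_{n_i}$ to $x_{n_{i+1}}$ spells $w_i$. Concatenate these paths.
\end{proof}

\begin{lemma}\label{vertex}
Let $U$ be an ordered graph with $L(U)\subseteq W$.
\begin{enumerate}
\item The gauge of every vertex is sound for $W$.
\item If a suffix of $b\in C^\omega$ is spelled by a path of $U$, the gauges of the vertices on that path secure $b$ in $W$.
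\end{enumerate}
\end{lemma}

\begin{proof}
{\em Clause 1.} Apply Lemma \ref{drop} to $J_n=\dn q\cdot v_n$. The inequality $\rho_q(v_{n+1})\le\rho_q(v_nc_n)$ means $J_{n+1}\subseteq J_n\cdot c_n$, and one is strict iff the other is. If $\gamma_q(v_nc_n)\ne\gamma_q(v_n)$, then $(J_n,c_n)$ is tight.

{\em Clause 2.} Let $b=b_0b_1\ldots$, and let $q_m\stackrel{b_m}{\longrightarrow}q_{m+1}$ for $m\ge m_0$. Consider a trial $(u_n,c_n)$ that converges to $b$ and is steady for all $\theta_{q_m}$. Put $P_m(n)=\dn q_m\cdot u_n^{[m]}$. Using steadiness, choose $m_0<m_1<\ldots$ with
\begin{equation}\label{bound}
\gamma_{q_{m_i}}(u_n^{[m_i]})\le m_{i+1}-m_i\quad\mbox{for all $i$ and $n$.}
\end{equation}
We claim that, for each $i$, $P_{m_{i+1}}(n)\subsetneq P_{m_i}(n)$ for almost all $n$.

Write $m=m_i$ and $m'=m_{i+1}$, and take any $n$ such that $u_n$ properly extends $b|m'$. Then $u_n^{[m]}=az$, where $a=b_m\ldots b_{m'-1}$ and $z=u_n^{[m']}\ne\eps$. For prefixes $y$ of $z$, put $I(y)=\dn q_m\cdot ay$ and $I'(y)=\dn q_{m'}\cdot y$. Suppose that $I'(y)\subseteq\dn x$ for some $x\in I(y)$. This is true for $y=\eps$, with $x=q_{m'}$. If $yc$ is a prefix of $z$, then $(I(y),c)$ is not tight, by (\ref{bound}). Therefore
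\[
I'(yc)\subseteq\dn x\cdot c\subsetneq I(yc).
\]
Any element of $I(yc)\setminus I'(yc)$ can serve as the next $x$. By induction $I'(z)\subsetneq I(z)$, which is the claim.

Now choose $n_0<n_1<\ldots$ such that, for all $n\ge n_i$, we have $P_{m_i}(n+1)=P_{m_i}(n)\cdot c_n$ and, if $i>0$, also $P_{m_i}(n)\subsetneq P_{m_{i-1}}(n)$. Put $J_n=P_{m_i}(n)$ for $n_i\le n<n_{i+1}$. Then $J_{n+1}\subseteq J_n\cdot c_n$ for $n\ge n_0$, strictly whenever $n=n_{i+1}-1$. By Lemma \ref{drop}, the outcome is an infinite word in $L(U)\subseteq W$.
\end{proof}

\section{The failure of (K)}\label{sex}

\subsection{The objectives}

In this section $C=\{\oplus,\ominus,\odot\}$, and the {\bf weights} $\|c\|$ of these letters are $1,-1,0$. For a word $c_0c_1\ldots$, let $S_n$ be the total weight of its first $n$ letters. Fix an injection $s\mapsto\code{s}$ from finite binary strings to powers of two. We shall use the following observation:
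\begin{equation}\label{gap}
\mbox{\em If $x$ and $x+d$ are both powers of two for arbitrarily large $x$, then $d=0$.}
\end{equation}

For $f\in2^\omega$, let $A_f=\{\code{f|n}:n\in\N\}$. An infinite word {\bf follows $f$ with offset} $d\in\mathbb{Z}$ iff, for almost all $n$,
\[
S_n+d\ge0,\qquad\mbox{and}\qquad c_n=\odot\ \Rightarrow\ S_n+d\in A_f.
\]
Let $\Up$ be the set of words with $S_n\to+\infty$. For $Z\subseteq2^\omega$ define
\[
W_Z=\Up\cup\{w: w\mbox{ follows some $f\in Z$ with some offset}\}.
\]
Adding or deleting a first letter only changes the offset, so $W_Z$ is prefix-independent.

\begin{lemma}\label{graphs}
There are countable ordered graphs $U_\infty$ and $U_f$, for $f\in2^\omega$, such that $L(U_\infty)=\Up$, $L(U_f)\subseteq W_{\{f\}}$, and $L(U_f)$ contains every word that follows $f$.
\end{lemma}

\begin{proof}
The vertices of $U_f$ are the natural numbers. Put $m\stackrel{c}{\to}m'$ iff there is a natural number $k\le m$ such that $m'\le k+\|c\|$, and $k\in A_f$ in case $c=\odot$. This graph is monotone. If a word follows $f$ with offset $d$, the numbers $S_n+d$ eventually form a path spelling a suffix of it. Conversely, let $(q_n)$ be a path spelling a suffix of a word, indexed by the positions in the word. Then $q_n-S_n$ does not increase. If it tends to $-\infty$, the word is in $\Up$. Otherwise it is eventually a constant $d$. From then on, $c_n=\odot$ forces $q_n=k=q_{n+1}$, so the word follows $f$ with offset $d$.

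The graph $U_\infty$ is a countable version of the one in \cite{COV}. Its vertices are the nonempty finite sequences of natural numbers, ordered first by length and then lexicographically. Put $x\stackrel{c}{\to}y$ iff either $|y|<|x|+\|c\|$, or $|y|=|x|+\|c\|$ and $y|m$ strictly precedes $x|m$ for $m=\min(|x|,|y|)$. Increasing $x$ or decreasing $y$ preserves this condition.

Along a path $(x_n)$, the difference $|x_n|-S_n$ does not increase. If it tends to $-\infty$, the word is in $\Up$. Otherwise almost all edges are of the second kind. If $m=\liminf|x_n|$ were then finite, the tuples $x_n|m$ would eventually never increase, and would decrease whenever $|x_n|=m$. This is impossible, so the word is again in $\Up$.

Conversely, for a word in $\Up$, choose $d$ such that $\ell_n=S_n+d\ge1$ for all $n$. Let $x_n$ be the sequence of length $\ell_n$ whose $i$th entry, for $1\le i\le\ell_n$, counts the $k\ge n$ with $\min(\ell_k,\ell_{k+1})=i$. These counts are finite, and $x_n\stackrel{c_n}{\longrightarrow}x_{n+1}$ for all $n$.
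\end{proof}

\subsection{Each half is positional}

Call $Z\subseteq2^\omega$ {\bf thin} iff it has no nonempty perfect subset. Let $e$ assign finite binary strings to the nodes of a forest, so that the string of a node is a prefix of the strings of its children. A branch $\beta$ is {\bf productive} iff $e(\beta)=\bigcup_n e(\beta|n)$ is infinite. The next lemma is a Cantor--Bendixson argument.

\begin{lemma}\label{thin}
Suppose that $Z$ is thin and $e(\beta)\in Z$ for every productive branch $\beta$. Then there is a partial map $h\mapsto f_h\in Z$ such that every productive branch $\beta$ has a node $h$ with $f_h=e(\beta)$.
\end{lemma}

\begin{proof}
Call $h$ {\em tame} if there is such a map, defined within the subtree at $h$, for the productive branches through $h$. Otherwise call $h$ {\em wild}. It suffices to show that there are no wild nodes.

Let $h$ be wild. Consider the productive branches through $h$ that meet no tame descendant of $h$. If $e$ took at most one value on them, we could assign that value, if any, to $h$, and use the maps of the minimal tame descendants of $h$, whose subtrees are disjoint. This would make $h$ tame. So two of these branches have different values, and hence $h$ has two wild descendants with incomparable strings.

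Iterating, we obtain nodes $h_s$ for all finite binary strings $s$, such that $h_{s0}$ and $h_{s1}$ are descendants of $h_s$ with incomparable strings. Then $x\mapsto\bigcup_ne(h_{x|n})$ is a continuous injection of $2^\omega$ into $Z$. This contradicts thinness.
\end{proof}

\begin{lemma}\label{half}
If $Z$ is thin, then $W_Z$ is positional.
\end{lemma}

\begin{proof}
Let $T$ be a forest that satisfies $W_Z$. By Lemma \ref{sort}, we need only sort it.

Fix $N\in\N$ and $d,\ell\in\mathbb{Z}$. Call a finite word {\em consistent} if, at each position $i\ge N$ with $c_i=\odot$, the number $S_i+d$ is the code of a string, and these {\em tested} strings are pairwise comparable. For a node $h$, take the longest consistent prefix of $\word(h)$ of total weight $\ell$, and let $e(h)$ be its longest tested string. If the prefix or the string does not exist, let $e(h)$ be empty. Passing to a child can only extend $e(h)$.

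Let $\beta$ be productive. Then infinitely many prefixes of $\word(\beta)$ are consistent and have weight $\ell$. So $\word(\beta)\notin\Up$, and therefore it follows some $f\in Z$. Its tested strings have unbounded length, so the offset is $d$, by (\ref{gap}). Hence $e(\beta)=f\in Z$. Lemma \ref{thin} thus provides a partial map $h\mapsto f_h^{N,d,\ell}$.

Let $Z_0$ be a countable dense subset of $Z$. Let $\Theta_h$ consist of the gauges of all vertices of $U_\infty$, and of the graphs $U_f$ for which $f\in Z_0$ or $f=f_h^{N,d,\ell}$ for some $N,d,\ell$. This set is countable. Its members are sound for $W_Z$, by Lemmas \ref{graphs} and \ref{vertex}.

Consider a branch $\beta$. We show that $\word(\beta)\in L(U)$ for one of the graphs $U$ used along $\beta$. If $\word(\beta)\in\Up$, take $U_\infty$. Otherwise the word follows some $f\in Z$, with some offset $d$, from some position $N$ on. The sums $S_n$ are bounded below and do not tend to $+\infty$, so they take some value $\ell$ infinitely often. There are two cases.
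\begin{itemize}
\item The tested strings have bounded length. Then they are all prefixes of some $f'\in Z_0$, and the word follows $f'$.
\item The tested strings have unbounded length. Then $\beta$ is productive for $N,d,\ell$, with $e(\beta)=f$. So $f=f_h^{N,d,\ell}$ for a node $h$ of $\beta$.
\end{itemize}
By Lemma \ref{vertex}, the gauges along $\beta$ secure $\word(\beta)$ in $W_Z$. Lemma \ref{toggle} now sorts $T$.
\end{proof}

\subsection{The union needs infinite memory}

Let $Z$ be a Bernstein set, so that both $Z$ and $2^\omega\setminus Z$ are thin \cite[8.24]{Kec}. Put $W_0=W_Z$ and $W_1=W_{2^\omega\setminus Z}$. Both are positional by Lemma \ref{half}, and their union is $W_{2^\omega}$.

For a binary string $s$, let $\tau(s)=\oplus^{\code{s}}\odot\ominus^{\code{s}}$. The arena has a vertex $p_s$ of Adam and a vertex $q_s$ of Eve for each $s$. For each extension $s'$ of $s$ by exactly $|s|+1$ bits, it has a path from $p_s$ to $q_s$ and a path from $q_s$ to $p_{s'}$. Both paths spell $\tau(s')$ and have fresh inner vertices. The arena is countable, acyclic and finitely branching, and it has no $\eps$-edges. Play starts at $p_\eps$.

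Eve wins by always choosing the $s'$ that Adam has just chosen. The chosen strings then increase to some $f\in2^\omega$, and the word follows $f$ with offset $0$.

Suppose that Eve uses a strategy with $k$ memory states. At each $q_s$ it can select at most $k$ strings. As soon as $2^{|s|+1}>k$, Adam chooses at $p_s$ a string outside these. The word of the play is not in $\Up$, because its sums return to $0$ infinitely often. If it followed some $f$, the offset would be $0$ by (\ref{gap}), so almost all chosen strings would be prefixes of $f$. But in almost every round the players choose different strings of the same length. So Eve loses, and Theorem \ref{main}(a) is proven.

\section{Preliminaries for the independence proof}

\subsection{Borel substitutions}

We use Martin's unravelling theorem in the following form (\cite{Mar85}; see \cite[Section 20.C]{Kec} for the theorem and the inverse limits that handle countably many sets at once). Given countably many Borel subsets of $X^\omega$, there are a nonempty tree $R$ without leaves and a continuous map $\pi$ from its branches to $X^\omega$ with two properties. The preimages of the given sets are clopen. For every $B\subseteq X^\omega$, if the game on $R$ with payoff $\pi^{-1}(B)$ is determined, then so is the game $B$.

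\begin{lemma}\label{borel}\
\begin{enumerate}
\item If $A\subseteq C^\omega$ is universally determined and $\varphi:X^\omega\to C^\omega$ is Borel, then the game $\varphi^{-1}(A)$ is determined.
\item Universally determined sets are closed under complements and Borel preimages.
\item $W$ is universally determined iff all games on arenas with objective $W$ are determined.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Clause 1.} Unravel the preimages of the countably many basic open subsets of $C^\omega$. Then $\varphi\circ\pi$ is continuous. The game on $R$ is equivalent to a game with unrestricted moves, in which an illegal move is read as a fixed legal one. That game is determined, since $A$ is universally determined.

{\em Clause 2.} For complements, exchange the players by inserting a dummy first move. For preimages, use clause 1.

{\em Clause 3.} With dummy moves, a game on an arena becomes an alternating game. If $W=\emptyset$, its payoff is Borel. Otherwise the payoff is a Borel preimage of $W$: send a play to its word, or to a fixed member of $W$ if that word is finite. Now use clause 1.

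Conversely, let $\varphi:X^\omega\to C^\omega$ be continuous. Take the arena $X^*$ with alternating owners. Label an edge by the first letter of the value of $\varphi$ not yet emitted, if the position reached determines that letter, and by $\eps$ otherwise. The play $x$ then spells $\varphi(x)$.
\end{proof}

\subsection{Encoding an arbitrary set as a positional objective}

Let $D$ be an alphabet. In this subsection, $C$ is the set of nonempty finite words over $D$. For $s\in C$, let $s^-$ be $s$ without its last symbol. Fix an injection $\#:D^*\to\N\setminus\{0\}$. Call a pair $(s,s')$ of adjacent letters {\bf falling}, {\bf exact} or {\bf rising} according as $\#(s'^-)$ is less than, equal to or greater than $\#s$. If almost all pairs of an infinite word are exact, its letters eventually increase to a {\bf limit} in $D^\omega$.

For $A\subseteq D^\omega$, let $\widehat A\subseteq C^\omega$ consist of:
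\begin{itemize}
\item the words with finitely many rising pairs and infinitely many falling pairs;
\item the words in which almost all pairs are exact and whose limit is in $A$.
\end{itemize}
The objective $\widehat A$ is prefix-independent, and $A\mapsto\widehat A$ commutes with nonempty unions. The set $A$ is the preimage of $\widehat A$ under the continuous map $a\mapsto(a|1)(a|2)\ldots$. If $A\ne\emptyset,D^\omega$, then $\widehat A$ is a Borel preimage of $A$: send a word to its limit if it has one, and otherwise to a fixed member or non-member of $A$, as appropriate.

\begin{lemma}\label{hat}
$\widehat A$ is positional for every $A\subseteq D^\omega$.
\end{lemma}

\begin{proof}
By Lemmas \ref{sort} and \ref{toggle}, it suffices to find one sound gauge that secures every word of $\widehat A$. Put $\rho(\eps)=\omega$ and $\gamma(\eps)=0$. If $v$ contains a rising pair, let $\rho(v)=0$, and let $\gamma(v)$ be the length of the shortest prefix that contains one. For any other $v$, with last letter $z$, let $\rho(v)=\#z$, and let $\gamma(v)$ be the greatest length of a prefix that ends in a falling pair ($0$ if there is none).

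{\em Soundness.} Suppose that $c_0c_1\ldots\notin\widehat A$, and that $\rho(v_{n+1})\le\rho(v_nc_n)$ for $n\ge N$. If $\rho(v_nc_n)=0$ for some $n\ge N$, then all later $v_n$ contain rising pairs, and (\ref{calm}) holds. Otherwise, for $n>N$, the word $v_n$ has a last letter $z_n$, and
\[
\#(c_n^-)\le\#z_n\le\#c_{n-1}.
\]
So $c_0c_1\ldots$ has finitely many rising pairs. Being outside $\widehat A$, it also has finitely many falling pairs. Both inequalities are therefore equalities for almost all $n$, which gives (\ref{calm}).

{\em Securing.} Let $b\in\widehat A$, and choose $m$ such that $b^{[m]}$ has no rising pair. Let $(u_n,c_n)$ be a steady trial converging to $b$. Put $v_n=u_n^{[m]}$, and let $M$ bound $\gamma(v_n)$. For large $n$, the word $v_n$ begins with the first $M+1$ letters of $b^{[m]}$. So it has no rising pair, and all its pairs after the first $M$ letters are exact.

It follows that almost all pairs of $b$ are exact, so $b$ has a limit $a\in A$. It also follows that each finite prefix of $a$ is a prefix of the last letter $z_n$ of $v_n$ for almost all $n$. By steadiness, $\rho(v_nc_n)=\#z_{n+1}>0$ for large $n$. So either $c_n=\eps$ and $z_{n+1}=z_n$, or $c_n=z_{n+1}$ and $(z_n,c_n)$ is not rising.

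The lengths of the $z_n$ tend to infinity, so the outcome is infinite. It has finitely many rising pairs. If it also has finitely many falling pairs, its limit is $a$. In either case it is in $\widehat A$.
\end{proof}

\subsection{Countably many gauges from determinacy}

For $W\subseteq C^\omega$, let $W^\Delta=W\times(C^\omega\setminus W)$, viewed as a subset of $(C\times C)^\omega$.

\begin{lemma}\label{count}
Let $W\ne C^\omega$ be prefix-independent and positional, and let $W^\Delta$ be universally determined. Then some countable set of gauges sound for $W$ secures every $b\in W$ in $W$.
\end{lemma}

\noindent{\bf Idea.} A strategy that defeats all sequences of gauges is itself a tree satisfying $W$. Sorting that tree gives each of its positions a gauge. The strategy is then beaten by feeding it, at each position, the gauge of that very position.

\begin{proof}
Let $G$ be the set of all gauges sound for $W$. Consider the following game. In round $n$, Prover chooses $\theta_n\in G$, and then Refuter chooses $b_n\in C$, $u_n\in C^*$ and $c_n\in C\cup\{\eps\}$. Refuter wins iff:
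\begin{enumerate}
\item[(i)] the trial $(u_n,c_n)$ converges to $b=b_0b_1\ldots$ and is steady for every gauge played;
\item[(ii)] $b\in W$, and the outcome of the trial is finite or outside $W$.
\end{enumerate}
Condition (i) is Borel, since it is built by number quantifiers from conditions on finitely many moves. Fix $w\in C^\omega\setminus W$. Send a play that violates (i) to $(w,w)$. Send any other play to the pair of $b$ and the outcome, with a finite outcome replaced by $w$. This map is Borel, and Refuter's winning set is the preimage of $W^\Delta$. By Lemma \ref{borel}, the game is determined.

Suppose that Refuter has a winning strategy. In the tree $G^*$, label the edge from $(\theta_0,\ldots,\theta_{n-1})$ to $(\theta_0,\ldots,\theta_n)$ by the letter $b_n$ with which the strategy answers. This tree satisfies $W$, so by Lemma \ref{sort} it has a well-order $\prec$ all of whose walks spell words in $W$. Define an ordered graph $U$ on $G^*$ by putting $p\stackrel{c}{\to}q$ iff $p\succeq h$ and $h^+\succeq q$ for some tree edge from $h$ to $h^+$ labelled $c$. Infinite paths of $U$ yield walks with the same words, so $L(U)\subseteq W$.

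Let Prover, having played $p_n=(\theta_0,\ldots,\theta_{n-1})$, choose as $\theta_n$ the gauge of the vertex $p_n$ of $U$. This is legal by Lemma \ref{vertex}(1). The $p_n$ form a path of $U$ that spells $b$. By Lemma \ref{vertex}(2), the gauges played secure $b$ in $W$. So (i) and (ii) cannot both hold, which is a contradiction.

Hence Prover has a winning strategy. Refuter has only countably many finite sequences of moves, so the set $\Theta$ of gauges that this strategy can play is countable. Let $b\in W$, and take a trial that converges to $b$ and is steady for all of $\Theta$. If Refuter plays $b$ and this trial, then (i) holds. So (ii) fails, and the outcome is an infinite word in $W$.
\end{proof}

\begin{lemma}\label{union}
Let $W_0,W_1,\ldots$ be prefix-independent and positional, with every $W_i^\Delta$ universally determined. Then $W=\bigcup_iW_i$ is positional.
\end{lemma}

\begin{proof}
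This is trivial if some $W_i$ is $C^\omega$. Otherwise, unite the countable sets of gauges that Lemma \ref{count} gives for the $W_i$. The resulting gauges are sound for $W$ and secure each of its words. Apply Lemmas \ref{toggle} and \ref{sort}.
\end{proof}

\section{The independence of (KD)}\label{sind}

\subsection{The equivalence}

We prove Theorem \ref{main}(b). The argument is the same for two sets and for countably many.

Assume that universally determined sets are closed under the unions in question. Let the $W_i$ be prefix-independent and positionally determined. By Lemma \ref{borel} they are universally determined, and hence so is their union. Each $W_i^\Delta$ is the complement of
\[
\bigl((C^\omega\setminus W_i)\times C^\omega\bigr)\cup\bigl(C^\omega\times W_i\bigr),
\]
so it is universally determined too. The union is therefore positional by Lemma \ref{union}, and positionally determined by Lemma \ref{borel}.

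Conversely, assume (KD) for the unions in question, and let the sets $A_i\subseteq D^\omega$ be universally determined. We may assume that none is $\emptyset$ or $D^\omega$. Each $\widehat{A_i}$ is a Borel preimage of $A_i$, so it is positionally determined by Lemmas \ref{borel} and \ref{hat}. Then $\bigcup_i\widehat{A_i}$ is positionally determined, and hence universally determined. So is its continuous preimage $\bigcup_iA_i$.

\subsection{A setting in which (KD) holds}

A set $A\subseteq C^\omega$ is {\bf universally Baire} iff its continuous preimages in all spaces $X^\omega$ have the Baire property; see \cite{FMW} for the equivalent definitions. These sets form a $\sigma$-algebra. We use the following results of Martin, Steel and Woodin \cite{MS,Lar,Ste}.
\begin{itemize}
\item If there is a proper class of Woodin cardinals, then every projective set is universally Baire, and every universally Baire set is $\kappa$-homogeneously Suslin for all $\kappa$.
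\item If $A$ is $\kappa$-homogeneously Suslin, $\kappa>|X|+\aleph_0$, and $\varphi:X^\omega\to C^\omega$ is continuous, then $\varphi^{-1}(A)$ is $\kappa$-homogeneously Suslin, and its game is determined.
\end{itemize}
So, given a proper class of Woodin cardinals, universally Baire sets are universally determined.

The converse is the classical Banach--Mazur argument. Let $A$ be universally determined, and let $B\subseteq X^\omega$ be a continuous preimage of it. The Banach--Mazur game for $B$ inside a basic open set is played with nonempty finite sequences as moves, and its payoff is a continuous preimage of $A$. All these games are therefore determined, which implies that $B$ has the Baire property \cite[8.33, 8.35]{Kec}.

Under our hypothesis, then, the universally determined sets form a $\sigma$-algebra. By clause (b), (KD) holds for countable unions.

\subsection{A model in which (KD) fails}

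For a countable ordinal $\alpha$, a set $A$ is {\bf $\alpha$-$\coan$} iff there are coanalytic sets $A_\xi$, $\xi<\alpha$, such that $x\in A$ exactly when the least $\xi$ with $\xi=\alpha$ or $x\notin A_\xi$ is odd. We use two theorems of Martin (\cite[Chapter 5]{MarBook}; see also \cite{Mar90}).
\begin{itemize}
\item If $\kappa$ is measurable and $|X|<\kappa$, then all $\omega^2$-$\coan$ games on $X$ are determined.
\item If all $(\omega^2+1)$-$\coan$ games on $\omega$ are determined, then $0^\dagger$ exists.
\end{itemize}
Let $\mu$ be a normal measure on $\kappa$, and work in $L[\mu]$. There $\kappa$ is measurable and $0^\dagger$ does not exist \cite[Sections 20--21]{Kan}. So some $(\omega^2+1)$-$\coan$ set $A\subseteq\omega^\omega$ is undetermined. Write $A=A'\cup A''$, where $A'$ is the $\omega^2$-$\coan$ set given by $(A_\xi)_{\xi<\omega^2}$, and $A''=\bigcap_{\xi\le\omega^2}A_\xi$. The set $A''$ is coanalytic, so it is $\omega^2$-$\coan$ as well.

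Now $V_\kappa$ is a model of ZFC, and it contains all plays and strategies of the games on any $X\in V_\kappa$. Continuous preimages of $\omega^2$-$\coan$ sets are $\omega^2$-$\coan$. So, in $V_\kappa$, the sets $A'$ and $A''$ are universally determined and their union is not. By clause (b), (KD) fails there. This completes the proof of Theorem \ref{main}.

What fails in this model is the determinacy of the union. The objectives $\widehat{A'}$ and $\widehat{A''}$ are positionally determined, while $\widehat A$ is undetermined on the tree of finite sequences of natural numbers, with alternating owners and with the edge into $s$ labelled $s$. That arena has no $\eps$-edges.

It remains to verify Fact \ref{proj}. If $V=L$, the usual construction of a Bernstein set, carried out along the canonical $\Sigma^1_2$-good well-order of the reals, gives a projective set $Z$. The two objectives of Section \ref{sex} are then projective. If there is a proper class of Woodin cardinals, then $W^\Delta$ is universally determined for every projective $W$, and Lemma \ref{union} applies.

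\appendix

\section{Proof of Lemma \ref{sort}}\label{app}

Assume that $W$ is positional, and let the forest $T$ satisfy $W$. Form an arena in which Adam owns the nodes of $T$ and Eve owns the nonempty sets of nodes. It has an edge $h\stackrel{c}{\to}B$ whenever $B$ contains a child of $h$ along an edge labelled $c$. It also has an edge $B\stackrel{\eps}{\to}h$ for each $h\in B$, and an $\eps$-loop at each leaf.

Eve wins from every node by always moving to a child that justifies Adam's last move. The resulting word is finite or is a suffix of the word of a branch. So she also wins from every node with a positional strategy, that is, with a choice function $\chi$. Enumerate $T$ by $x_\alpha=\chi(T\setminus\{x_\xi:\xi<\alpha\})$, and let $\prec$ be the resulting well-order. Then $\chi(\{g:g\succeq h\})=h$ for every $h$.

Given a walk, put $B_n=\{g:g\succeq h_{n+1}\}$. This set contains $h_n^+$, so
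\[
h_0\stackrel{c_0}{\longrightarrow}B_0\stackrel{\eps}{\longrightarrow}h_1\stackrel{c_1}{\longrightarrow}B_1\stackrel{\eps}{\longrightarrow}\ldots
\]
is a play consistent with $\chi$. Its word is therefore in $W$.

Conversely, assume that all forests satisfying $W$ are $W$-sortable. Fix an arena, and a strategy $\sigma$ that wins from every vertex of Eve's winning region. A {\em history} is a finite path from that region consistent with $\sigma$. Its {\em core} is its shortest prefix containing all its edges labelled in $C$. The cores form a forest, in which a child extends its parent by some $\eps$-edges followed by one letter. Branches of this forest are plays of $\sigma$, so it satisfies $W$. Let $\prec$ be a well-order of it all of whose walks spell words in $W$.

For each vertex $v$ at which some history ends, choose such a history $p_v$ with $\prec$-least core. If $v$ is Eve's, let her move at $v$ as $\sigma$ does after $p_v$. Elsewhere let her move in any fixed way.

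Consider a play $v_0,v_1,\ldots$ of this positional strategy from the winning region. By induction, $p_{v_n}$ is defined, and adding the next edge of the play to it gives a history that ends at $v_{n+1}$. The core of this history is the core of $p_{v_n}$ if the edge is labelled $\eps$, and is a child of that core otherwise. The core of $p_{v_{n+1}}$ is no greater than the core of this history. So, if the play spells an infinite word, that word is spelled by a walk and belongs to $W$. The positional strategy thus wins from the whole winning region. \qed

\end{document}
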